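\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Uhat}{\widehat{U}}

\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\title{List decoding subspace codes without interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guruswami, Narayanan and Wang that linearized folded Reed-Solomon codes can be list decoded from insertions and deletions, with the same decoding radius and the same bound on the dimension of the output. Earlier proofs interpolate a polynomial and then study the solutions of a functional equation. Ours uses neither step. We append Frobenius powers to the received vectors and take their span over the extension field. This undoes the deletions, so decoding becomes a linear containment test. One block triangular matrix then bounds the dimension of the set of messages that pass the test.
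\end{abstract}

\section{Introduction}

This paper concerns the list decoding of \emph{subspace codes}, whose codewords are subspaces of a vector space over $\F_q$. K\"otter and Kschischang~\cite{KK} proposed them for error control in network coding. There a codeword $V$ may lose some of its dimensions (\emph{deletions}) and gain foreign ones (\emph{insertions}) before it arrives as a subspace $U$.
\smallskip

\noindent\textbf{Insertions versus deletions.} Suppose that the basis vectors of $V$ are affine functions of the message. If there are no deletions, the decoder only has to test whether $V\subseteq U$, and this is a linear system in the message. With deletions, the condition is instead that $U\cap V$ is large, which is not linear. We show that, for the codes considered here, the second condition can be traded for one of the first kind.

\subsection{Previous work}

Mahdavifar and Vardy~\cite{MV10} list decoded subspace codes from insertions alone. Guruswami, Narayanan and Wang~\cite{GNW} handled deletions as well, by introducing \emph{linearized folded Reed-Solomon codes}. These have $k$ message symbols, codewords of dimension $\ell$, and a folding parameter $s$. The main theorem of~\cite{GNW} (Theorem~5 there) finds, in polynomial time, an affine space of dimension at most $s-1$ that contains every message within $t$ insertions and $r$ deletions of $U$, provided $t<s(\ell-r-k+1)$.

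Their proof follows the linear-algebraic method of~\cite{Gur11}, and has four steps.
\begin{enumerate}
\itemsep=0ex
\item Count coefficients to find a nonzero multivariate polynomial $Q$ that vanishes on $U$.
\item Count roots to show that each nearby message satisfies a functional equation given by $Q$.
\item Normalize $Q$ so that an auxiliary polynomial, made from its lowest coefficients, is nonzero.
\item Expand the equation into a recurrence for the message symbols, and bound the number of free symbols using the roots of the auxiliary polynomial.
\end{enumerate}
The same steps appear in~\cite{MV12} for a closely related code. Later list decoders for subspace, rank-metric and sum-rank codes, such as those of~\cite{BS,GW,SYZ}, also interpolate and then solve an equation. We know of no proof of the theorem that proceeds otherwise.

\subsection{Our contributions}

We prove the theorem of~\cite{GNW} in full (Theorem~\ref{thm:main}) from a single identity, equation~\eqref{eq:key} below. We map $U$ into a larger space and let $\Uhat$ be the span of its image over the extension field. The identity shows that the span of the image of a codeword is already generated by \emph{any} large enough subspace of that codeword. So $\Uhat$ contains the entire image of every nearby codeword, and the decoder simply tests containment in $\Uhat$. If the messages that pass had dimension $s$ or more, $\Uhat$ would fill the larger space, and $U$ has too few dimensions for that.

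There is no polynomial to construct or normalize, and no functional equation or recurrence to analyze. Apart from linear algebra, the proof uses only the invertibility of Moore matrices, which has a two-line proof.

\subsection{Comparison with previous work}

Our argument is dual to interpolation. Take the matrix of Frobenius powers of a basis of $U$. Interpolation picks a vector from its kernel, while we work in its row space (see Remark~\ref{rmk:dual}). The matrix itself is familiar: versions of it drive the Loidreau-Overbeck decoder~\cite{LO} and its extension to subspace codes~\cite{BP}, which are probabilistic unique decoders. The closest antecedent of our Lemma~\ref{lem:complete} is the computation of the rank of its uncorrupted rows by Bartz and Sidorenko~\cite[Lemma~3]{BS}. They use that rank to count interpolation polynomials.

Two other ideas have precedents. Enlarging the received space to undo deletions appears, with a different enlargement and for spread codes under random errors, in~\cite{FLP}. Passing to polynomials of distinct degrees, as in Lemma~\ref{lem:sound}, is a standard device for Wronskians~\cite{BD}. It could also be used to shorten steps 3 and 4 above, though the interpolation and the functional equation would remain. What we add is the observation that containment in the row space gives both the worst-case decoder and its analysis. We do not claim a faster algorithm.

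\section{Preliminaries}

\subsection{The operator channel}

\begin{defn}[\cite{KK}]
Let $V$ be an $\F_q$-subspace of dimension $\ell$. A subspace $U$ \emph{differs from $V$ by $t$ insertions and $r$ deletions} if $U=H+E$, where $H\subseteq V$ has dimension $\ell-r$, and $E$ has dimension $t$ and meets $V$ only in $0$.
\end{defn}

In this case $\dim(U\cap V)=\ell-r$ and $\dim U=\ell-r+t$.

\subsection{Moore matrices}

Let $K=\F_{q^m}$ and write $x^{[n]}=x^{q^n}$. The map $x\mapsto x^{[n]}$ is an automorphism of $K$ that fixes $\F_q$. We apply it to vectors coordinatewise. Dimensions are over $\F_q$ unless marked otherwise.

\begin{lemma}[Moore~\cite{Moore}]
\label{lem:moore}
If $x_1,\dots,x_d\in K$ are linearly independent over $\F_q$, then their \emph{Moore matrix}, with rows $(x_j,x_j^{[1]},\dots,x_j^{[d-1]})$ for $1\le j\le d$, is invertible.
\end{lemma}
\begin{proof}
A dependence among the columns would give a nonzero polynomial $\sum_{n<d}c_nX^{q^n}$, of degree less than $q^d$, that vanishes at all $q^d$ points of the $\F_q$-span of the $x_j$.
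\end{proof}

\section{Linearized folded RS codes and their list decoding}

\subsection{Code definition}

Fix $1\le k\le\ell\le m$ and $s\ge1$. A \emph{message} is a linearized polynomial $f(X)=\sum_{e=0}^{k-1}f_eX^{[e]}$ with all $f_e\in\F_q$. We set $f_e=0$ for all other integers $e$. The \emph{$q$-degree} of $f\ne0$ is the largest $e$ with $f_e\neq0$.

Let $\gamma,\gamma^{[1]},\dots,\gamma^{[m-1]}$ be a normal basis of $K$ over $\F_q$, and put
\[ w=(\gamma,\gamma^{[1]},\dots,\gamma^{[s-1]})\in K^s. \]
Applying $f$ coordinatewise, we have $f(xw)=\bigl(f(\gamma x),f(\gamma^{[1]}x),\dots,f(\gamma^{[s-1]}x)\bigr)$ for $x\in K$.

\begin{defn}[\cite{GNW}]
Let $\alpha_1,\dots,\alpha_\ell\in K$ be linearly independent over $\F_q$, with $\F_q$-span $A$. The code $\mathrm{lFRS}^{\ell,m,s}_{\{\alpha_i\}}$ encodes the message $f$ as the $\ell$-dimensional subspace
\[ V_f=\{(x,f(xw)) : x\in A\}\subseteq K\times K^s. \]
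\end{defn}

\subsection{List decoding algorithm}

Let the $\F_q$-subspace $U\subseteq K\times K^s$ be received, and let $a\ge k$ be the least integer with
\begin{equation}
\label{eq:a}
\dim U<a+s(a-k+1).
\end{equation}
Define an $\F_q$-linear map $\Phi:K\times K^s\to K^{a+s(a-k+1)}$ by
\[ \Phi(x,y)=\bigl(x,x^{[1]},\dots,x^{[a-1]}\ \big|\ y,\ y^{[1]},\ \dots,\ y^{[a-k]}\bigr). \]
To the right of the bar are $a-k+1$ \emph{blocks} of length $s$, numbered from $0$. Let $\Uhat$ be the $K$-span of $\Phi(U)$. It is spanned by the images of a basis of $U$, so $\dim_K\Uhat\le\dim U$.

For a message $f$ and $0\le n<a$, let $u_n\in K^a$ be the unit vector in position $n$ (counting from $0$), and put
\[ b_n(f)=\bigl(u_n\ \big|\ f_nw^{[n]},\ f_{n-1}w^{[n]},\ \dots,\ f_{n-(a-k)}w^{[n]}\bigr). \]
Then for every $x\in K$,
\begin{equation}
\label{eq:key}
\Phi\bigl(x,f(xw)\bigr)=\sum_{n=0}^{a-1}x^{[n]}\,b_n(f).
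\end{equation}
Indeed, block $i$ of the left side is $f(xw)^{[i]}=\sum_{e<k}f_e\,x^{[i+e]}w^{[i+e]}$, and each index $n=i+e$ here is less than $a$.

The decoder outputs
\[ S=\bigl\{f : b_n(f)\in\Uhat\text{ for all }0\le n<a\bigr\}. \]
Each $b_n(f)$ is an affine function of $f_0,\dots,f_{k-1}$, so $S$ is the solution set of a linear system over $\F_q$. (We count the empty set as an affine subspace of dimension $-1$.)

\begin{lemma}
\label{lem:complete}
If $\dim(U\cap V_f)\ge a$, then $f\in S$.
\end{lemma}
\begin{proof}
There are $\F_q$-linearly independent $x_1,\dots,x_a$ with $(x_j,f(x_jw))\in U$. By~\eqref{eq:key}, the $a$ vectors $\sum_n x_j^{[n]}b_n(f)$ lie in $\Uhat$. Inverting the Moore matrix of the $x_j$ shows that every $b_n(f)$ does too.
\end{proof}

\begin{lemma}
\label{lem:sound}
$\dim S\le s-1$.
\end{lemma}
\begin{proof}
Suppose that $\dim S\ge s$, and fix $f\in S$. By Gaussian elimination, the linear space $S-f$ contains monic polynomials $g_1,\dots,g_s$ of distinct $q$-degrees $e_1,\dots,e_s<k$. For $0\le i\le a-k$ and $1\le j\le s$, the space $\Uhat$ contains
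\[ b_{i+e_j}(f+g_j)-b_{i+e_j}(f)=\bigl(0\ \big|\ 0,\ \dots,\ 0,\ \underbrace{w^{[i+e_j]}}_{\text{block }i},\ *,\ \dots,\ *\bigr). \]
List $b_0(f),\dots,b_{a-1}(f)$, followed by these vectors in order of increasing $i$. They are the rows of a block upper triangular square matrix with diagonal blocks $I_a,M_0,\dots,M_{a-k}$, where $M_i$ is the Moore matrix of $\gamma^{[i+e_1]},\dots,\gamma^{[i+e_s]}$. As $k\le m$, these are distinct members of the normal basis, so $M_i$ is invertible. Hence $\dim U\ge\dim_K\Uhat=a+s(a-k+1)$, contradicting~\eqref{eq:a}.
\end{proof}

The two lemmas give the theorem of~\cite{GNW}.

\begin{thm}[Main]
\label{thm:main}
Let $s\ge1$. Given any received subspace $U$ for the code $\mathrm{lFRS}^{\ell,m,s}_{\{\alpha_i\}}$, one can compute in polynomial time an affine space $S$ of messages, of dimension at most $s-1$, with the following property. It contains every $f$ such that $U$ differs from $V_f$ by $t$ insertions and $r$ deletions for some $t,r$ with
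\[ t<s(\ell-r-k+1). \]
\end{thm}
\begin{proof}
For such an $f$, put $p=\dim(U\cap V_f)=\ell-r$. Then $p\ge k$ because $t\ge0$, and $\dim U=p+t<p+s(p-k+1)$. So $p\ge a$ by the minimality of $a$, and $f\in S$ by Lemma~\ref{lem:complete}. Lemma~\ref{lem:sound} bounds the dimension. Finally, $a\le k+\dim U\le(s+2)m$, so Gaussian elimination finds $S$ in time polynomial in $m$, $s$ and $\log q$.
\end{proof}

\begin{rmk}[Relation to interpolation]
\label{rmk:dual}
A $K$-linear form that vanishes on $\Uhat$ becomes, when composed with $\Phi$, an interpolation polynomial $Q$ of the kind used in~\cite{GNW}. Its value at $b_n(f)$ is the coefficient of $X^{[n]}$ in $Q(X,f(Xw))$. Thus $S$ consists of the messages that satisfy the functional equations of all such $Q$ at once. Bartz and Sidorenko~\cite{BS} impose all these equations in order to lower the average list size. In the row space, the same set can be defined and bounded without mentioning any of them.
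\end{rmk}

\begin{rmk}[Larger message alphabets]
If the coefficients $f_e$ range over $K$, replace block $i$ of $b_n(f)$ by $f_{n-i}^{[i]}w^{[n]}$. Then~\eqref{eq:key} and Lemma~\ref{lem:complete} still hold, and $S$ is still affine over $\F_q$. Without the assumption that the $g_j$ are monic, the rows of $M_i$ are only scaled by nonzero constants. So the proof of Lemma~\ref{lem:sound} shows that at most $s-1$ different $q$-degrees occur in $S-f$. A member of $S-f$ is determined by its coefficients in those degrees, and so $|S|\le q^{m(s-1)}$, as noted in~\cite{GNW}.

The same argument applies to $w=(1,\gamma,\dots,\gamma^{s-1})$ for any $\gamma$ of degree $m$ over $\F_q$, because each $M_i$ is then a Vandermonde matrix with distinct nodes. This recovers the list decoding radius and list size for the subspace codes of~\cite{MV12}.
\end{rmk}

\section{Open questions}

We leave two questions about the method.
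\begin{itemize}
\itemsep=0ex
\item The decoder of~\cite{MV12} takes a quadratic number of field operations for fixed $s$. Can the containment test be carried out as quickly while working only in the row space?
\item Does the containment test also shorten the analysis of the constant-rate subspace codes of~\cite{GW}?
\end{itemize}

\end{document}
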